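\documentclass{llncs}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\usepackage[noline,noend,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\SetKwProg{Def}{def}{:}{}
\SetKwIF{If}{ElseIf}{Else}{if}{:}{elif}{else:}{}
\SetKwFor{While}{while}{:}{}
\SetArgSty{textup}
\SetKwFunction{Solve}{solve}
\SetKwFunction{Search}{search}

\newcommand{\TAttr}{\mathit{TAttr}}
\newcommand{\pr}{\textsf{pr}}
\newcommand{\opp}{{\overline{\alpha}}}

\title{A Short Proof that Tangle Learning\\ Solves Parity Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Parity games underlie model checking and reactive synthesis. Van Dijk's
tangle learning algorithm solves them by collecting strongly connected
subgraphs that one player must leave, and using these to enlarge attractors.
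The original proof of its correctness consists of ten lemmas.

We derive correctness and termination of the same algorithm from two short
lemmas, each about a single attractor computation. One shows that attracting
creates no losing cycles, and justifies both the learned tangles and the final
strategies. The other shows that removing an attractor creates no dead ends,
and gives termination. We also recover the original bound on the running time,
in a sharper form.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In a parity game, players \emph{Even} and \emph{Odd} build an infinite path
through a finite graph whose vertices carry priorities. The largest priority
that keeps recurring decides the outcome. Solving these games is equivalent to
model checking for the modal $\mu$-calculus~\cite{EJS01}. The problem belongs
to $\text{UP}\cap\text{co-UP}$~\cite{Jur98} and can be solved in
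quasi-polynomial time~\cite{CJKLS17}.

Van Dijk~\cite{vD18} introduced \emph{tangle learning}, an algorithm that
performs well in experiments, although it has slow worst cases~\cite{vD19}.
A tangle is a strongly connected subgraph in which one player, by following a
fixed strategy, wins every cycle. Its predecessors are Fearnley's
snares~\cite{Fea10} and the quasi-dominions of Benerecetti, Dell'Erba and
Mogavero~\cite{BDM16}. The algorithm cuts the game into attractors, finds
tangles inside them, and starts again with attractors that can absorb these
tangles. The main theorem of~\cite{vD18} is that this process terminates with
the winning regions and winning strategies of both players.

We give a simpler proof of this theorem. The original proof establishes which
priority a learned tangle has, in which regions its escapes lie, and which
player owns those regions. None of this turns out to be needed. We use one
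invariant instead: \emph{when an attractor is removed, no remaining vertex or
known tangle loses its last escape.} A tangle that has just been extracted has
no escape in the current subgame, so it is either a dominion or new. For
correctness, we observe that the final winning regions are built by the same
steps as any other tangle attractor, starting from the empty set. One lemma on
cycles therefore covers both the learned tangles and the output.

The proof uses no earlier results, not even memoryless determinacy. It extends
to the three variations proposed in~\cite{vD18}. Section~\ref{sec:related}
compares it with earlier proofs and identifies the ideas taken from them.

\section{Preliminaries}
\label{sec:preliminaries}

We write $0$ for Even, $1$ for Odd, and $\opp$ for $1-\alpha$. A \emph{parity
game} $\Game=(V_0,V_1,E,\pr)$ consists of a finite directed graph $(V,E)$
without sinks, a partition of $V$ into $V_0$ and $V_1$, and priorities
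$\pr\colon V\to\mathbb{N}$. Player $\alpha$ owns the \emph{$\alpha$-vertices}
$V_\alpha$ and chooses the next move there. For nonempty $U\subseteq V$, let
$\pr(U)$ be the largest priority in $U$. An infinite path, or \emph{play}, is
won by $\alpha$ if the largest priority it visits infinitely often has parity
$\alpha$. A \emph{cycle} is a closed path with at least one edge; it may repeat
vertices. It is won by $\alpha$ if its largest priority has parity $\alpha$.

A \emph{strategy} of $\alpha$ is a partial function $\sigma$ that maps
$\alpha$-vertices to successors. The graph $\Game[U,\sigma]$ has vertex set $U$
and those edges $u\to v$ of $\Game$ within $U$ for which $u\in V_\opp$ or
$v=\sigma(u)$. A set $U$ is a \emph{dominion} of $\alpha$ with witness $\sigma$
if $\sigma$ maps every $\alpha$-vertex of $U$ into $U$, no $\opp$-vertex of $U$
has a successor outside $U$, and $\alpha$ wins all cycles of $\Game[U,\sigma]$.
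Then $\sigma$ wins from every vertex of $U$: a play that follows $\sigma$ stays
in $\Game[U,\sigma]$, and the vertices it visits infinitely often are those of
a cycle. To \emph{solve} $\Game$, it thus suffices to partition $V$ into a
dominion of Even and a dominion of Odd, with witnesses.

The game $\Game$ is fixed throughout. We represent subgames by their vertex
sets.

\section{Tangles}
\label{sec:tangles}

\begin{definition}[after \cite{vD18}]
A \emph{tangle} of player $\alpha$ is a set $t\subseteq V$, together with a
strategy $\sigma_t\colon t\cap V_\alpha\to t$ defined on all of
$t\cap V_\alpha$, such that $\Game[t,\sigma_t]$ is strongly connected, has a
cycle, and has only cycles won by $\alpha$. The \emph{escapes} of $t$ are the
successors outside $t$ of its $\opp$-vertices.
\end{definition}

Some cycle visits all of $t$, so $\alpha=\pr(t)\bmod 2$.

Van Dijk suggests picturing a tangle as one vertex of the player who loses it.
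We make this part of the terminology. An \emph{item} is a vertex or a tangle.
A vertex is \emph{controlled} by its owner, and its \emph{escapes} are all its
successors. A tangle of $\alpha$ is \emph{controlled} by $\opp$. In both cases,
every escape is a successor of a vertex of the item that the controlling player
owns. In set notation, an item stands for its set of vertices.

\section{Solving by Learning Tangles}
\label{sec:tanglelearning}

Sections~\ref{sec:attracting}--\ref{sec:extract} restate the algorithm
of~\cite{vD18}. The proof is in Section~\ref{sec:proof}.

\subsection{Attracting tangles}
\label{sec:attracting}

Let $Z\subseteq R\subseteq V$ and let $\sigma$ be a strategy of $\alpha$. An
\emph{$\alpha$-step in $R$} enlarges the pair $(Z,\sigma)$ in one of two ways.
\begin{enumerate}
\item[(1)] Take an $\alpha$-vertex $v\in R\setminus Z$ with a successor
$w\in Z$. Set $\sigma(v):=w$ and add $v$ to $Z$.
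\item[(2)] Take an item $x\subseteq R$, $x\not\subseteq Z$, that is controlled
by $\opp$ and has no escape in $R\setminus Z$. If $x$ is a tangle, set
$\sigma:=\sigma_x$ on the $\alpha$-vertices of $x\setminus Z$. Add $x$ to $Z$.
\end{enumerate}
Let $A\subseteq R$ and let $T$ be a set of tangles. The \emph{tangle attractor}
$(Z,\sigma)=\TAttr^{R,T}_\alpha(A)$ is computed from $(A,\emptyset)$ by taking
$\alpha$-steps in $R$, in any order, for as long as possible. The tangles
allowed in these steps are the members of $T$ that have an escape in $R$.
Afterwards, $\sigma$ maps each $\alpha$-vertex of $A$ with a successor in $Z$
to any such successor. For $T=\emptyset$ this is the ordinary attractor.

\begin{remark}
Step (2) ignores escapes outside $R$. The notation of~\cite{vD18} leaves this
implicit, but it is necessary. Take vertices $a,b,c$ of Odd with priorities
$4,2,0$ and edges $a\leftrightarrow c$, $b\leftrightarrow c$ and $c\to c$. If
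both escapes of the tangle $\{c\}$ had to lie in $Z$, the algorithm below would
compute the regions $\{a\},\{b\},\{c\}$ forever.
\end{remark}

\subsection{The \texttt{solve} algorithm}

Algorithm~\ref{alg:solve} keeps the set $S$ of unsolved vertices. Each
iteration obtains a tangle $t\subseteq S$ with no escape in $S$, and awards its
attractor $D$ to the winner of $t$. That player uses $\sigma_t$ on $t$ and the
attractor strategy on the rest of $D$.

\begin{algorithm}[t]
\Def{\Solve{$\Game$}}{
  $S\leftarrow V$, \quad $T,W_0,W_1,\sigma_0,\sigma_1\leftarrow\emptyset$\;
  \While{$S\neq\emptyset$}{
    $T,t\leftarrow$ \Search{$S,T$}\;
    $\alpha\leftarrow\pr(t)\bmod 2$\;
    $D,\sigma\leftarrow\TAttr^{S,\emptyset}_\alpha(t)$\;
    $W_\alpha\leftarrow W_\alpha\cup D$, \quad
    $\sigma_\alpha\leftarrow\sigma_\alpha\cup\sigma_t\cup\sigma|_{D\setminus t}$\;
    $S\leftarrow S\setminus D$, \quad
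    $T\leftarrow\{\,t'\in T\mid t'\subseteq S\,\}$\;
  }
  \Return $W_0,W_1,\sigma_0,\sigma_1$\;
}
\caption{The outer loop of tangle learning.}
\label{alg:solve}
\end{algorithm}

\subsection{The \texttt{search} algorithm}

Algorithm~\ref{alg:search} works in \emph{passes}, the iterations of its outer
loop. A pass cuts $S$ into nonempty attractors $Z$, called \emph{regions}. The
set $R$ is the part of $S$ that is still left. Tangles found along the way wait
in $Y$, so $T$ is constant during a pass.

\begin{algorithm}[t]
\Def{\Search{$S,T$}}{
  \While{\textbf{true}}{
    $R\leftarrow S$, \quad $Y\leftarrow\emptyset$\;
    \While{$R\neq\emptyset$}{
      $\alpha\leftarrow\pr(R)\bmod 2$, \quad
      $A\leftarrow\{\,v\in R\mid\pr(v)=\pr(R)\,\}$\;
      $Z,\sigma\leftarrow\TAttr^{R,T}_\alpha(A)$\;
      $N\leftarrow\texttt{extract-tangles}(R,Z,\sigma)$\;
      \lIf{some $t\in N$ has no escape in $S$}{\Return $T\cup Y,\ t$}
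      $R\leftarrow R\setminus Z$, \quad $Y\leftarrow Y\cup N$\;
    }
    $T\leftarrow T\cup Y$\;
  }
}
\caption{Learning tangles until one of them has no escape in $S$.}
\label{alg:search}
\end{algorithm}

\subsection{Extracting tangles from a region}
\label{sec:extract}

The procedure \texttt{extract-tangles} first \emph{reduces} $Z$ to its largest
subset $Z'$ such that $\sigma$ maps every $\alpha$-vertex of $Z'$ into $Z'$ and
no $\opp$-vertex of $Z'$ has a successor in $R\setminus Z'$. It returns each
bottom strongly connected component $t$ of $\Game[Z',\sigma]$ that has a cycle,
with the strategy $\sigma_t:=\sigma|_t$. (A component is \emph{bottom} if no
edge leaves it.) By construction, $\sigma_t$ maps all $\alpha$-vertices of $t$
into $t$, and $t$ has no escape in $R$.

\subsection{Tangle learning solves parity games}
\label{sec:proof}

\begin{lemma}[no losing cycles]
\label{lemma:cycles}
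If $(Z,\sigma)$ is obtained from $(A,\emptyset)$ by $\alpha$-steps in $R$, then
$\alpha$ wins every cycle of $\Game[Z\setminus A,\sigma]$.
\end{lemma}
\begin{proof}
Given such a cycle $C$, consider the first step that adds a vertex of $C$. Let
$Z_0$ be the set just before this step, so that $C\subseteq R\setminus Z_0$.
If the step is applied to a vertex, then all edges of $\Game[Z,\sigma]$ from
that vertex lead to $Z_0$, and it cannot lie on $C$. So the step adds a tangle
$t$ of $\alpha$. All $\alpha$-vertices of $C\cap t$ are new, and hence follow
$\sigma_t$. The $\opp$-vertices of $C\cap t$ also continue within $t$, since
$t$ has no escape in $R\setminus Z_0$. Thus $C$ is a cycle of
$\Game[t,\sigma_t]$, and $\alpha$ wins it.
\qed
\end{proof}

\begin{lemma}[no dead ends]
\label{lemma:escapes}
Let $(Z,\sigma)=\TAttr^{R,T}_\alpha(A)$, and let $x\subseteq R\setminus Z$ be a
vertex or a tangle in $T$. If $x$ has an escape in $R$, then it has an escape
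in $R\setminus Z$.
\end{lemma}
\begin{proof}
Otherwise $x$ has an escape in $Z$ and none in $R\setminus Z$. If $\alpha$
controls $x$, then step (1) applies to a vertex of $x$. If $\opp$ controls $x$,
then step (2) applies to $x$. But the attractor stops only when no step
applies.
\qed
\end{proof}

\begin{theorem}[van Dijk~\cite{vD18}]
\label{thm:main}
On every parity game, \texttt{solve} terminates. It returns a partition
$W_0,W_1$ of $V$ in which each $W_\alpha$ is a dominion of $\alpha$ with
witness $\sigma_\alpha$.
\end{theorem}
\begin{proof}
\emph{Extracted sets are tangles.} Assume inductively that $T$ consists of
tangles, and let $(Z,\sigma)$ be a region of $\alpha$. A cycle of
$\Game[Z,\sigma]$ that meets $A$ has largest priority $\pr(R)$, so $\alpha$
wins it. By Lemma~\ref{lemma:cycles}, $\alpha$ also wins the cycles that avoid
$A$. Hence every extracted component is a tangle of $\alpha$.

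\smallskip
\emph{Termination.} The set $S$ arises from $V$ by removing attractors one
after another. The set $R$ arises from $S$ in the same way, using the current
$T$. By Lemma~\ref{lemma:escapes}, therefore,
\begin{equation}
\tag{$*$}\label{eq:inv}
\parbox{0.85\linewidth}{every vertex of $R$ has a successor in $R$, and every
tangle $t\in T$ with $t\subseteq R$ that has an escape in $S$ has one in $R$.}
\end{equation}
Consider a pass that does not return. Each tangle it extracts has an escape in
$S$ but none in $R$, so by \eqref{eq:inv} it is not in $T$. The pass does
extract a tangle: its last region is all of $R$, so by \eqref{eq:inv} the graph
$\Game[R,\sigma]$ has no sinks, the reduction removes nothing, and any bottom
component has a cycle. Thus $T$ grows. There are finitely many tangles, so
\texttt{search} returns. Each iteration of \texttt{solve} then moves a nonempty
set from $S$ to $W_0$ or $W_1$, until these two sets partition $V$.

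\smallskip
\emph{The output.} We claim that $(W_\alpha,\sigma_\alpha)$ is obtained from
$(\emptyset,\emptyset)$ by $\alpha$-steps in $V$. Consider an iteration that
awards $D$ to $\alpha$. No $\opp$-vertex of $S$ has a successor in $W_\opp$, as
step (1) would have removed it together with that successor. So if an item
within $S$ is controlled by $\opp$, its escapes outside $S$ already lie in
$W_\alpha$. Adding $t$ to $W_\alpha$ is therefore a step (2) in $V$, and the
steps in $S$ that extend $t$ to $D$ are steps in $V$ that extend
$W_\alpha\cup t$ to $W_\alpha\cup D$. This proves the claim.

Every step in $V$ preserves the property that $\sigma$ maps all
$\alpha$-vertices of $Z$ into $Z$ and no $\opp$-vertex of $Z$ has a successor
outside $Z$. With Lemma~\ref{lemma:cycles} for $A=\emptyset$, this shows that
$W_\alpha$ is a dominion with witness $\sigma_\alpha$.
\qed
\end{proof}

\subsection{Variations of tangle learning}

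The three variations in~\cite{vD18} change only when tangles are extracted and
when they enter $T$. So only termination has to be checked again.

\emph{Alternating tangle learning} examines the regions of one player until a
pass finds nothing, and then switches players. After such a pass, the last
region must belong to the other player. Since $T$ has not changed, the next
pass has the same regions and extracts a tangle.

\emph{On-the-fly tangle learning} adds extracted tangles to $T$ immediately.
For each of them it finds the last region containing one of its escapes, and it
undoes the pass back to the earliest of these regions, inclusive. Each new
tangle then has an escape in the restored set $R$. So \eqref{eq:inv} holds with
the enlarged $T$, for this $R$ and for the larger sets preceding it in the
pass, and Lemma~\ref{lemma:escapes} maintains it from there. Every extracted
tangle is again new or ends the search, and one is extracted at the latest in
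the last region.

The third variation omits the reduction and examines only regions from which it
would remove nothing. The last region is among them, and the proof needs no
other. The same arguments apply when the variations are combined.

\section{Complexity}
\label{sec:complexity}

Let $\Game$ have $n$ vertices, $m$ edges and $d$ priorities, and let $\ell$ be
the number of tangles that enter $T$ during a run. The bound in~\cite{vD18} is
$O(dnm\ell+dn^2\ell^2)$, where $\ell$ is understood to be at least $1$. It
follows from the next theorem, as then $n+\ell\le 2n\ell$. We use the usual
counters for attractors, but keep them for a whole pass.

\begin{theorem}
Tangle learning can be implemented to run in time
$O\big((n+\ell)(m+n\ell)\big)$.
\end{theorem}
\begin{proof}
At most $n$ passes return, and every other pass learns a new tangle. A tangle
dropped by \texttt{solve} contains a solved vertex and never reappears. So
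there are at most $n+\ell$ passes. Sorting the vertices by priority once fits
within the bound. It remains to perform each pass, and each update in
\texttt{solve}, in time $O(m+n\ell)$.

At the start of a pass, give each vertex of $S$ and each tangle in $T$ a
counter holding its number of escapes in $S$. List with each vertex the items
of which it is an escape. These lists have total length at most $m+n\ell$.
Each vertex joins at most one region in the pass. Its list is then processed
once, to decrement the counters and to apply step (1) to its predecessors where
possible. At the start of each region, the counters thus give the numbers of
escapes in $R$. Hence step (2) need only be tried on an item $x$ when its
counter drops to zero. This happens at most once per pass and costs $O(|x|)$.

One scan of the sorted vertices yields all the sets $A$. The reduction, the
components and their escapes are computed in time linear in the number of edges
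incident with the region, which sums to $O(m)$ over the pass. Finally, an update
in \texttt{solve} consists of one ordinary attractor and one scan of $T$.
\qed
\end{proof}

\section{Relation to other proofs}
\label{sec:related}

\subsection{The original proof}

The closest work is~\cite[Lemmas 1--10]{vD18}. We take from it the algorithm,
the picture of a tangle as a vertex, and the plan of showing that the last
region always supplies a new tangle. Our Lemma~\ref{lemma:cycles} corresponds
to its Lemma~2, which is proved there by following the cycles that appear as a
region grows. Looking at the first step that touches a given cycle replaces
this induction and needs no extra care for overlapping tangles. Since our lemma
assumes nothing about $A$, it also verifies the accumulated strategies in the
input game. For this, \cite[Lemma~10]{vD18} relies on separate standard facts
about dominions.

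The larger saving is in termination. Lemma~3 of~\cite{vD18}, a second induction
over the attractor, shows that the top priority is reachable from everywhere in
a region. It serves to determine the priority of an extracted tangle. We need
only the parity of this priority, which the cycles already determine. Lemma~4
places the escapes of a new tangle in higher regions of the same player.
Lemma~5 uses this to show that the tangle is new, and Lemma~8 to treat the
highest region of each player. The invariant \eqref{eq:inv} makes this analysis
unnecessary, because it mentions neither priorities nor the owners of earlier
regions. It also supplies the successors needed in Lemma~6.

The later presentation in~\cite{vD19} refers to~\cite{vD18} for details. We
also recall an Isabelle formalisation of tangle learning at the University of
Twente, and work by van Dijk on recursive variants. We could not consult these,
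and our comparison does not cover them.

\subsection{The recursive algorithm}

Both lemmas extend classical facts used in the recursive algorithm of
McNaughton~\cite{McN93} and Zielonka~\cite{Zie98}. Without tangles,
Lemma~\ref{lemma:cycles} comes down to the fact that an attractor strategy has
no cycle outside its target, and Lemma~\ref{lemma:escapes} says that the
complement of an attractor is a subgame. Our observation is that these two
facts, once stated for items, are all that tangle learning requires.

\subsection{Justifications}

Lapauw, Bruynooghe and Denecker~\cite{LBD21} prove several solvers correct
within one framework. They maintain a safe justification graph and show
termination by a lexicographic measure on justification levels. We need no such
measure, since the stored tangles themselves record the progress of the search.

\section{Conclusions}
\label{sec:conclusions}

We proved that tangle learning solves parity games from two properties of the
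tangle attractor: its steps create no losing cycles, and its removal creates no
dead ends. The argument holds for every order of the steps and verifies the
strategies as well as the winning regions. As it does not assume determinacy,
it also reproves memoryless determinacy~\cite{EJ91} for finite parity games.

\end{document}
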